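\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bF}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\by}{{\bf y}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
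\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Doubly nonlinear flows of maps into manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the harmonic map heat flow with the time derivative replaced by a maximal monotone friction law of $p$-growth. Examples include the $L^p$ gradient flow of the Dirichlet energy and the Landau--Lifshitz--Gilbert equation with dry friction. Solutions exist in every dimension and for all initial data of finite energy, provided that $1<p<\infty$ and the target is homogeneous, or that $1<p\le 2$ and the target is any closed manifold. They satisfy the friction law almost everywhere. The chain rule, on which the theory of doubly nonlinear evolutions rests, is false for these flows. We replace it with a parabolic div-curl lemma and a blow-up estimate for the force that maintains the constraint.
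\end{abstract}

\section{Introduction}
This paper is devoted to mappings $\bv:\Omega\times(0,\infty)\rightarrow N$ that satisfy the differential inclusion
\begin{equation}\label{mainPDE}
P(\bv)\left(\Delta \bv+\bh(t,\bv)\right)\in\beta(x,\bv,\bv_t).
\end{equation}
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $n\ge 2$, and $N\subset \R^m$ is a smooth compact submanifold without boundary. The matrix $P(y)$ is the orthogonal projection onto $T_yN$, the {\it friction law} $\beta(x,y,\cdot)$ is a maximal monotone operator on $T_yN$, and $\bh$ is a lower order term which may be nonlocal. We suppose that $\beta(x,y,w)$ grows like $|w|^{p-1}$ for some $p\in(1,\infty)$. It need not be single valued, strictly monotone or a subdifferential. For instance, if $N$ is the unit sphere, $\beta=|w|^{p-2}w$ and $\bh=0$, then \eqref{mainPDE} is the $L^p$ gradient flow of the Dirichlet energy
\begin{equation}\label{pFlow}
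|\bv_t|^{p-2}\bv_t=\Delta\bv+|D\bv|^2\bv.
\end{equation}

\par Inclusions such as \eqref{mainPDE} are {\it doubly nonlinear evolutions} with a pointwise constraint. They arise in micromagnetics, where $\bv$ is the magnetization and $|\bv|=1$. In order to account for hysteresis and the pinning of domain walls, Baltensperger and Helman \cite{BH} and Visintin \cite{Vis97} added dry friction to the Landau--Lifshitz--Gilbert equation; see also \cite{PG}. In Gilbert's form the model is
\begin{equation}\label{LLG}
P(\bv)\left(\Delta \bv+\bh(t,\bv)\right)\in \alpha\bv_t+\bv\times\bv_t+\kappa(x)\Dir(\bv_t),
\end{equation}
where $N=S^2$, $\Dir(w)=w/|w|$ for $w\neq0$, and $\Dir(0)$ is the closed unit disc of the tangent plane.

\par We will prove three theorems about \eqref{mainPDE}. The main one concerns the initial value problem
\begin{equation}\label{mainIVP}
\begin{cases}
P(\bv)\left(\Delta \bv+\bh(t,\bv)\right)\in\beta(x,\bv,\bv_t), &\quad \Omega\times(0,\infty)\\
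\bv=\bg\quad\text{or}\quad\partial\bv/\partial\nu=0, &\quad \partial\Omega\times(0,\infty)\\
\bv=\bg,&\quad\Omega\times\{0\}
\end{cases}.
\end{equation}
For linear friction laws, the classical existence results are those of Chen \cite{Chen} and Chen and Struwe \cite{CS} on the harmonic map heat flow, and those of Visintin \cite{Vis85} and Alouges and Soyeur \cite{AS} on \eqref{LLG} with $\kappa=0$. In these works it is enough for the time derivatives of approximate solutions to converge weakly.

\par When $\beta$ is nonlinear, the weak limit of the friction force has to be identified. For unconstrained systems this is done by comparing the energy identity of the approximate solutions with that of their limit \cite{Colli,CV,Hynd}. The latter identity is an instance of the {\it chain rule}, and the theory for nonconvex energies takes a chain rule as a hypothesis \cite{MRS,PRS,RRS}. For maps into a manifold this hypothesis is false. Already for $n=p=2$ there are solutions of \eqref{pFlow} for which both sides of the equation are square integrable and the Dirichlet energy has a jump \cite{CDY,Struwe}.

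\par The results we know of that combine a nonlinear law with the constraint all concern the model \eqref{LLG} and its variants. The closest to ours is due to Roub\'{\i}\v{c}ek, Tomassetti and Zanini \cite{RTZ}, who obtained global solutions in the sense of a variational inequality (see Remark \ref{VIrem}) and also treated the case $\alpha=0$, which we do not consider. Carbou, Efendiev and Fabrie \cite{CEF} found local in time solutions of a relaxed model, and Roub\'{\i}\v{c}ek and Tomassetti \cite{RT} studied a model without the constraint. Existence for Visintin's model is also the subject of \cite{LWang}, whose full text was not available to us. To our knowledge, the existence of global weak solutions has been open for general friction laws, and even for \eqref{pFlow} with $p\neq2$.

\par We call $N$ {\it homogeneous} if there are skew-symmetric matrices $S_1,\dots,S_J$ such that $S_1y,\dots,S_Jy$ span $T_yN$ for each $y\in N$. Spheres and rotation groups are examples, and every compact Riemannian homogeneous space has an isometric embedding of this kind \cite{Moore}. In all of our results, $\beta$ and $\bh$ are assumed to satisfy \eqref{Cara}, \eqref{Coercive} and \eqref{hCond} below.

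\begin{thm}\label{ExistThm}
Let $\bg\in H^1(\Omega;N)$. Assume that either
\begin{enumerate}
\item[(i)] $N$ is homogeneous and $1<p<\infty$, or
\item[(ii)] $N$ is arbitrary, the boundary condition is $\bv=\bg$, and $1<p\le2$ or $n=2$.
\end{enumerate}
Then \eqref{mainIVP} has a weak solution $\bv$ in the sense of Definition \ref{WeakDefn}. In particular, the left hand side of \eqref{mainPDE} is a function $\bxi$ that belongs to $\beta(x,\bv,\bv_t)$ almost everywhere. Moreover, for each $t\ge0$
\begin{equation}\label{EnergyIneq}
\int^t_0\!\int_\Omega\bxi\cdot\bv_t\,dxds+\frac12\int_\Omega|D\bv(x,t)|^2dx\le\frac12\int_\Omega|D\bg|^2dx+\int^t_0\!\int_\Omega\bh(s,\bv)\cdot\bv_t\,dxds.
\end{equation}
\end{thm}
\noindent For targets that are not homogeneous, we leave open the Neumann problem and the case $p>2$, $n\ge3$.

\par Our second result is that, for homogeneous targets, the class of {\it all} weak solutions is compact under the natural bounds. No energy inequality is required of the solutions, and their gradients are allowed to concentrate.

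\begin{thm}\label{CompactThm}
Assume $N$ is homogeneous and $1<p<\infty$. Let $\{\bv^k\}_{k\in\N}$ be weak solutions of \eqref{mainIVP}, with possibly different initial data, such that
$$
\sup_{k\in\N}\left\{\int^T_0\!\int_\Omega|\bv^k_t|^pdxdt+\sup_{0\le t\le T}\int_\Omega|D\bv^k(x,t)|^2dx\right\}<\infty
$$
for each $T>0$. Then a subsequence $\{\bv^{k_j}\}_{j\in\N}$ converges to a weak solution $\bv$ in $C([0,T];L^2(\Omega;\R^m))$ for each $T>0$. If $\beta$ is strictly monotone, then also $\bv^{k_j}_t\rightarrow\bv_t$ in $L^r(\Omega\times(0,T);\R^m)$ for $1\le r<p$.
\end{thm}

\par Both theorems are proved by writing the system as $\Delta\bv=\bF+\bl$, where $\bF$ collects the friction force and the lower order term and $\bl$ is the normal force that keeps $\bv$ on $N$. Without $\bl$, the product $\bv_t\cdot\bF$ would be a space-time divergence and would pass to weak limits. However, $\bl$ is bounded only in $L^1$. We show that at most points $z$, the averages of $\bl$ over cylinders of radius $\ell$ are normal to $N$ at $\bv(z)$ up to an error $O(\ell^\gamma)$. This error can be summed over dyadic scales, which makes the tangential part of any parabolic singular integral of $\bl$ compact in measure. It follows that the Young measure of $(\bv_t,\bF)$ obeys the div-curl identity at almost every point, however much energy is lost to concentration.

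\par Our last result specializes to \eqref{LLG} with $n=3$ and describes the large time behavior of solutions. The micromagnetic energy and the corresponding lower order field are
\begin{equation}\label{MagEnergy}
\cE(\bu):=\int_\Omega\left\{\frac12|D\bu|^2+\Phi(\bu)+\frac12\bu\cdot\mathcal{S}\bu-\ba\cdot\bu\right\}dx,\qquad \bh(\bu):=\ba-D\Phi(\bu)-\mathcal{S}\bu.
\end{equation}
Here $\Phi\in C^1(\R^3)$ is the anisotropy energy, $\ba\in L^2(\Omega;\R^3)$ is the applied field, and $-\mathcal{S}\bu=-D\Delta^{-1}\Div(1_\Omega\bu)$ is the stray field.

\begin{thm}\label{LLGThm}
Assume $\alpha>0$, $0\le\kappa\in L^\infty(\Omega)$ and $\bg\in H^1(\Omega;S^2)$. For either boundary condition, \eqref{LLG} has a weak solution $\bv$ with initial value $\bg$ that satisfies
\begin{equation}\label{MagIneq}
\int^t_0\!\int_\Omega\left(\alpha|\bv_t|^2+\kappa|\bv_t|\right)dxds+\cE(\bv(\cdot,t))\le\cE(\bg),\quad t\ge0.
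\end{equation}
If $\kappa>0$ almost everywhere, then $\bv(\cdot,t)$ has a weak limit $\bv_\infty$ in $H^1(\Omega;\R^3)$ as $t\rightarrow\infty$, and
$$
\left|P(\bv_\infty)(\Delta\bv_\infty+\bh(\bv_\infty))\right|\le\kappa\quad\text{almost everywhere in }\Omega.
$$
\end{thm}

\par Section \ref{CompSect} contains the definition of weak solutions, the div-curl lemma, the blow-up estimate and the proof of Theorem \ref{CompactThm}. In section \ref{PenSect} we construct approximate solutions and prove part $(i)$ of Theorem \ref{ExistThm}. Part $(ii)$ needs further estimates, which are derived in section \ref{GenSect}. Theorem \ref{LLGThm} is proved in section \ref{LongSect}.

\section{Compactness}\label{CompSect}
If $\bv$ is a smooth solution of \eqref{mainIVP} and $\bxi$ is the left hand side of \eqref{mainPDE}, then
\begin{equation}\label{EnergyIdentity}
\frac{d}{dt}\int_\Omega\frac12|D\bv|^2dx=-\int_\Omega\bxi\cdot\bv_t\,dx+\int_\Omega\bh(t,\bv)\cdot\bv_t\,dx.
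\end{equation}
Our hypotheses are chosen so that this identity controls $\bv_t$ and $\bxi$. We write $r'=r/(r-1)$ and
$$
\bar p:=\min\{p,2\},\qquad q:=\min\{p',2\},\qquad \Omega_T:=\Omega\times(0,T).
$$
As $\beta(x,y,\cdot)$ is maximal monotone, for each $\eps>0$ and $w\in T_yN$ there is exactly one $\xi=:\beta_\eps(x,y,w)$ with $\xi\in\beta(x,y,w-\eps\xi)$. This {\it Yosida approximation} is monotone and $1/\eps$-Lipschitz in $w$ \cite{Brezis}. We assume for each $\eps>0$ that
\begin{equation}\label{Cara}
\beta_\eps(x,y,w)\text{ is measurable in $x$ and continuous in $(y,w)$},
\end{equation}
and that there are constants $c_0,C_0>0$ for which
\begin{equation}\label{Coercive}
\xi\cdot w\ge c_0\left(|w|^p+|\xi|^{p'}\right)-C_0,\quad \xi\in\beta(x,y,w).
\end{equation}
Note that \eqref{Coercive} implies $|\xi|^{p'}\le C(1+|w|^p)$ and $|\beta_\eps(x,y,0)|\le C$. Consequently, the continuity in \eqref{Cara} holds whenever $\beta(x,\cdot,\cdot)$ has a closed graph. We also assume that
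\begin{equation}\label{hCond}
\bh:[0,\infty)\times L^1(\Omega;\R^m)\rightarrow L^{\bar p'}(\Omega;\R^m)
\end{equation}
has bounded range, is measurable in its first argument and is continuous in its second.

\par Let $V=H^1_0(\Omega;\R^m)$ for the Dirichlet condition and $V=H^1(\Omega;\R^m)$ for the Neumann condition. A {\it test function} is an element of $C^\infty_c(\Omega)$ in the first case and of $C^\infty(\overline\Omega)$ in the second.

\begin{defn}\label{WeakDefn}
Let $\bg\in H^1(\Omega;N)$. Suppose that $\bv(\cdot,0)=\bg$, $\bv(\cdot,t)-\bg\in V$ for $t\ge0$, and
$$
\bv_t\in L^p(\Omega_T;\R^m),\quad\bv\in L^\infty([0,T];H^1(\Omega;N))
$$
for each $T>0$. We call $\bv$ a {\it weak solution} of \eqref{mainIVP} if there is a measurable $\bxi$ with $\bxi\in\beta(x,\bv,\bv_t)$ almost everywhere such that, for almost every $t>0$,
\begin{equation}\label{WeakCond}
\int_\Omega\left(\bxi-\bh(t,\bv)\right)\cdot\bw\,dx+\int_\Omega D\bv\cdot D\bw\,dx=0
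\end{equation}
for all bounded $\bw\in V$ with $\bw(x)\in T_{\bv(x,t)}N$ almost everywhere.
\end{defn}

Choosing $\bw=P(\bv)\phi$ with $\phi\in C^\infty_c(\Omega;\R^m)$ shows that a weak solution satisfies
\begin{equation}\label{Split}
\Delta\bv=\bF+\bl,\qquad \bF:=\bxi-P(\bv)\bh(t,\bv),\qquad\bl:=\sum^n_{j=1}(P(\bv))_{x_j}\bv_{x_j}.
\end{equation}
Clearly $|\bl|\le C|D\bv|^2$, and differentiating $P^2=P$ gives $P(\bv)\bl=0$.

\par It is convenient to work with finitely many vector fields $X_1,\dots,X_J$ on $\R^m$ that span $T_yN$ at each $y\in N$. Let $d(y)$ be the distance from $y$ to $N$, and choose $\delta_0>0$ so that the nearest point projection $\pi$ is smooth on $\{d<3\delta_0\}$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $\{d\le\delta_0\}$ and is supported in $\{d<2\delta_0\}$, and set $\Pi(y):=\chi(y)P(\pi(y))$. We take
$$
X_i(y):=S_iy\quad\text{if $N$ is homogeneous},\qquad X_i(y):=\Pi(y)e_i\quad\text{otherwise}.
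$$
In both cases $DX_i$ and $D^2X_i$ are bounded. We will write $X$ for any one of the $X_i$. As in \cite{Chen,Helein}, the advantage of homogeneous targets is that
\begin{equation}\label{Skew}
DX(y)w\cdot w=0,\quad y,w\in\R^m.
\end{equation}

\begin{lem}\label{TestLem}
In Definition \ref{WeakDefn}, it suffices that for each $i$ and each test function $\varphi$, \eqref{WeakCond} holds with $\bw=\varphi X_i(\bv)$ for almost every $t$.
\end{lem}
\begin{proof}
By separability, the exceptional times can be chosen independently of $\varphi$. Each bounded $\varphi$ in $H^1_0(\Omega)$, respectively $H^1(\Omega)$, is the limit in $H^1$ and almost everywhere of uniformly bounded test functions. So \eqref{WeakCond} extends to such $\varphi$. For $y\in N$, the matrix $G:=\sum_iX_i\otimes X_i+I-P$ is invertible and $P=\sum_iX_i\otimes G^{-1}X_i$. Any admissible $\bw$ is therefore equal to $\sum_i\varphi_iX_i(\bv)$ with $\varphi_i=G^{-1}(\bv)X_i(\bv)\cdot\bw$.
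\end{proof}

\subsection{A div-curl lemma}
We write $z=(x,t)$, $\|z\|=|x|+|t|^{1/2}$,
$$
Q_\ell(z):=B_\ell(x)\times(t-\ell^2,t+\ell^2),\qquad\psi_\ell(x,t):=\ell^{-n-2}\psi(x/\ell,t/\ell^2),
$$
and $Q_\ell=Q_\ell(0)$. The nearest point projection of $\R^m$ onto its closed unit ball is denoted by $\cT$.

\par We use the following facts about Young measures; see section 3 of \cite{Muller}. A sequence $\{\bc^k\}$ that is bounded in $L^1$ of a bounded set has a subsequence that generates a family of probability measures $\nu_z$. These are not affected by perturbations that tend to $0$ in measure, and they are Dirac masses exactly when the subsequence converges in measure. If $F(z,c)$ is a Carath\'eodory function that is bounded below, then $\liminf_k\int F(z,\bc^k)dz\ge\int\langle F\rangle dz$, where $\langle F\rangle:=\int F(z,c)d\nu_z(c)$. The integrals converge to $\int\langle F\rangle dz$ when $F(z,\bc^k)$ is equi-integrable.

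\par For $\theta>0$, let $U_\theta:=(\theta\partial_t+\Delta)(\theta\partial_t-\Delta)^{-1}$ be the Fourier multiplier on $\R^{n+1}$ with symbol
$$
m_\theta(\omega,\tau)=\frac{i\theta\tau-|\omega|^2}{i\theta\tau+|\omega|^2}.
$$
It is an isometry of $L^2$. This is the energy identity $\iint\bu_t\cdot\Delta\bu\,dxdt=0$ for compactly supported $\bu$ in another form. Moreover, $U_\theta$ is a multiple of the identity plus a principal value convolution with a kernel satisfying $|K_\theta(z)|\le C_\theta\|z\|^{-n-2}$, and it is bounded on $L^r$ for $1<r<\infty$ \cite{FR}. Rescaling time shows that its norm on $L^r$ {\it does not depend on $\theta$}. We set
$$
\cR_\theta(\bA,\bB):=U_\theta(\bA-\bB)-(\bA+\bB),
$$
so that $\cR_\theta(\theta\bu_t,\Delta\bu)=0$.

\begin{lem}\label{CommLem}
Let $H$ be a bounded measurable matrix field with compact support, and let $1<r<r_0<\infty$. If $\bc^k\rightharpoonup0$ in $L^{r_0}$ and all $\bc^k$ vanish outside a fixed compact set, then $U_\theta(H\bc^k)-HU_\theta\bc^k\rightarrow0$ in $L^r(\R^{n+1})$.
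\end{lem}
\begin{proof}
The $L^r$ norm in question is at most $C\|H\|_{L^{r_1}}$, where $1/r_1=1/r-1/r_0$. So we may assume $H\in C^\infty_c$. The commutator then has the kernel $K_\theta(z-z')(H(z')-H(z))$. The part with $\|z-z'\|<\delta\le1$ has norm at most $C\delta$ on $L^r$. The remaining part, applied to $\bc^k$, tends to $0$ at every $z$ and is dominated by $C_\delta(1+\|z\|)^{-n-2}\in L^r$. We conclude by sending $k\rightarrow\infty$ and then $\delta\rightarrow0$.
\end{proof}

The next assertion belongs to the theory of compensated compactness \cite{Tartar}; other parabolic versions can be found in \cite{MM}. We use truncation to discard concentrations, as Conti, Dolzmann and M\"uller did for the classical div-curl lemma \cite{CDM}. The parameter $\theta$ allows us to truncate the two factors at different heights.

\begin{lem}\label{TruncLem}
Let $1<r<r_0\le\min\{p,p'\}$. Suppose $(\bA^k,\bB^k)$ is bounded in $L^{r_0}$, vanishes outside a compact set $K$, and generates a Young measure in the variables $(a,b)$ with $\int_K\langle|a|^p+|b|^{p'}\rangle dz<\infty$. If $\cR_\theta(\theta\bA^k,\bB^k)\rightarrow0$ in $L^r(\R^{n+1})$ for every $\theta>0$, then
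$$
\int_K\langle a\cdot b\rangle dz=0.
$$
\end{lem}
\begin{proof}
1. For $\Lambda>0$, set $\theta=\Lambda^{1/p'-1/p}$ and
$$
\ba^k:=\cT(\Lambda^{-1/p}\bA^k),\quad\bb^k:=\cT(\Lambda^{-1/p'}\bB^k),\quad\bs^k:=\cR_\theta(\ba^k,\bb^k).
$$
The constants below are independent of $\Lambda$, and $o(\cdot)$ refers to $\Lambda\rightarrow\infty$. First note that
\begin{equation}\label{TruncBound}
\lim_{k\rightarrow\infty}\int\left(|\ba^k|^p+|\bb^k|^{p'}\right)dz\le\frac C\Lambda.
\end{equation}
By hypothesis, $\cR_\theta(\Lambda^{-1/p}\bA^k,\Lambda^{-1/p'}\bB^k)\rightarrow0$ in $L^r$. The $r$th powers of the truncation errors are equi-integrable, and $|w-\cT w|^r\le|w|^\sigma1_{\{|w|>1\}}$ for $\sigma=p,p'$. Hence
$$
\limsup_{k\rightarrow\infty}\int|\bs^k|^rdz\le\frac C\Lambda\int_K\left\langle|a|^p1_{\{|a|^p>\Lambda\}}+|b|^{p'}1_{\{|b|^{p'}>\Lambda\}}\right\rangle dz=o(1/\Lambda).
$$
As $|\ba^k|,|\bb^k|\le1$, \eqref{TruncBound} also gives $\limsup_k\int|\bs^k|^{p+p'}dz\le C/\Lambda$. By H\"older's inequality,
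\begin{equation}\label{SmallRem}
\limsup_{k\rightarrow\infty}\int|\bs^k|^\sigma dz=o(1/\Lambda),\quad\sigma=p,\;p',\;2.
\end{equation}

\par 2. Since $U_\theta$ is an isometry, $\|\ba^k-\bb^k\|_{L^2}=\|\ba^k+\bb^k+\bs^k\|_{L^2}$. Expanding both sides gives
$$
4\left|\int\ba^k\cdot\bb^kdz\right|\le2\|\bs^k\|_{L^{p'}}\|\ba^k\|_{L^p}+2\|\bs^k\|_{L^p}\|\bb^k\|_{L^{p'}}+\|\bs^k\|^2_{L^2}.
$$
We multiply by $\Lambda$, send $k\rightarrow\infty$ and use \eqref{TruncBound} and \eqref{SmallRem} to find
$$
\int_K\left\langle\Lambda^{1/p}\cT(\Lambda^{-1/p}a)\cdot\Lambda^{1/p'}\cT(\Lambda^{-1/p'}b)\right\rangle dz=o(1).
$$
The claim follows by dominated convergence.
\end{proof}

We now formulate the condition under which an $L^1$ error can be admitted.

\begin{defn}
A sequence $\{\bl^k\}_{k\in\N}$ that is bounded in $L^1_{\text{loc}}(\Omega_T;\R^m)$ is {\it uniformly normal} along $\{\bv^k\}_{k\in\N}$ if the following holds. For each compact $K\subset\Omega_T$ and $\delta>0$, there are $C,\ell_0>0$, $\gamma\in(0,1]$ and measurable sets $G^k\subset K$ with $|K\setminus G^k|\le\delta$ such that
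\begin{equation}\label{Normal}
\left|X_i(\bv^k(z))\cdot(\psi_\ell*\bl^k)(z)\right|\le C\|\psi\|_{C^2}\,\ell^\gamma
\end{equation}
for all $i$ and $k$, $z\in G^k$, $0<\ell\le\ell_0$ and $\psi\in C^\infty_c(Q_1)$.
\end{defn}

\begin{prop}\label{DivCurl}
Assume $\{\bv^k\}_{k\in\N}$ is uniformly bounded and converges in measure to $\bv:\Omega_T\rightarrow N$. Suppose $\Delta\bv^k=\bF^k+\bl^k$, where $D\bv^k$, $\bv^k_t$ and $\bF^k$ are bounded in $L^{r_0}(\Omega_T)$ for some $r_0>1$ and $\{\bl^k\}_{k\in\N}$ is uniformly normal. If $(P(\bv)\bv^k_t,P(\bv)\bF^k)$ generates a Young measure with $\int_{\Omega_T}\langle|a|^p+|b|^{p'}\rangle dz<\infty$, then
$$
\langle a\cdot b\rangle=\langle a\rangle\cdot\langle b\rangle\quad\text{almost everywhere in }\Omega_T.
$$
\end{prop}
\begin{proof}
1. We may assume $r_0\le\min\{p,p'\}$. Fix $r\in(1,r_0)$, $\theta>0$, a compact $K\subset\Omega_T$, and $\zeta\in C^\infty_c(\Omega_T)$ equal to $1$ near $K$. Define
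$$
\ba^k:=(\zeta\bv^k)_t,\qquad\bb^k:=\Delta(\zeta\bv^k)-\zeta\bl^k=\zeta\bF^k+2D\bv^kD\zeta+\bv^k\Delta\zeta.
$$
These mappings agree with $\bv^k_t$ and $\bF^k$ on $K$. Along a subsequence they converge weakly in $L^{r_0}$ to some $\ba$ and $\bb$. Then $\bs^k:=\cR_\theta(\theta\ba^k,\bb^k)$ converges weakly in $L^{r_0}$ to $\bs:=\cR_\theta(\theta\ba,\bb)$. Taking Fourier transforms, we find
\begin{equation}\label{Fourier}
\widehat{\bs^k}=(m_\theta+1)\,\widehat{\zeta\bl^k}.
\end{equation}

\par 2. Let $\phi$ be an even, real Schwartz function such that $\widehat\phi$ has compact support and equals $1$ near the origin. By \eqref{Fourier} and the parabolic homogeneity of $m_\theta$,
$$
(\phi_{\ell/2}-\phi_\ell)*\bs^k=\Psi_\ell*(\zeta\bl^k),\qquad\widehat\Psi:=(m_\theta+1)\big(\widehat{\phi_{1/2}}-\widehat\phi\big)\in C^\infty_c(\R^{n+1}).
$$
As $\Psi$ is a Schwartz function, a dyadic partition of unity gives $\Psi=\sum_{j\ge0}(\psi^j)_{2^j}$ with $\psi^j\in C^\infty_c(Q_1)$ and $\|\psi^j\|_{C^2}\le C4^{-j}$.

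\par Let $\delta>0$ and take $G^k$ as in \eqref{Normal}. After increasing $C$, that inequality holds with $\zeta\bl^k$ in place of $\bl^k$ for {\it every} $\ell>0$. Indeed, for small $\ell$ we have $\zeta=1$ on $Q_\ell(z)$, and for the other $\ell$ we can use the $L^1$ bound on $\zeta\bl^k$. Summing over $j$ gives $|X(\bv^k)\cdot(\Psi_\ell*(\zeta\bl^k))|\le C\ell^\gamma$ on $G^k$. Summing again over the scales $\ell,\ell/2,\ell/4,\dots$ gives
$$
\left|X(\bv^k)\cdot(\bs^k-\phi_\ell*\bs^k)\right|\le C\ell^\gamma\quad\text{almost everywhere on }G^k.
$$
For fixed $\ell$, $\phi_\ell*\bs^k\rightarrow\phi_\ell*\bs$ pointwise and boundedly. As a result
$$
\limsup_{k\rightarrow\infty}\int_{G^k}\left|X(\bv^k)\cdot(\bs^k-\bs)\right|dz\le C\ell^\gamma+C\|\phi_\ell*\bs-\bs\|_{L^{r_0}},
$$
and the right hand side tends to $0$ with $\ell$. Since $\delta$ was arbitrary, $X(\bv^k)\cdot(\bs^k-\bs)\rightarrow0$ in measure on $K$. The same is then true of $X(\bv)\cdot(\bs^k-\bs)$. Set $H:=1_KP(\bv)$. As the $X_i$ span the tangent spaces and $r<r_0$, we conclude that $H(\bs^k-\bs)\rightarrow0$ in $L^r$.

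\par 3. Let $\bA^k:=H(\ba^k-\ba)$, $\bB^k:=H(\bb^k-\bb)$ and $\bc^k:=\theta(\ba^k-\ba)-(\bb^k-\bb)$. By the previous step and Lemma \ref{CommLem},
$$
\cR_\theta(\theta\bA^k,\bB^k)=H(\bs^k-\bs)+U_\theta(H\bc^k)-HU_\theta\bc^k\rightarrow0\quad\text{in }L^r(\R^{n+1})
$$
for each $\theta>0$. On $K$, the Young measure of $(\bA^k,\bB^k)$ is the given one translated by its barycenter. Lemma \ref{TruncLem} now gives $\int_K(\langle a\cdot b\rangle-\langle a\rangle\cdot\langle b\rangle)dz=0$, and $K$ was arbitrary.
\end{proof}

\begin{cor}\label{LawCor}
Let $\bv^k$, $\bF^k$ and $\bl^k$ satisfy the hypotheses in the first two sentences of Proposition \ref{DivCurl}, and suppose $\bF^k\rightharpoonup\bF$. Assume $\bh_0\in L^{p'}(\Omega_T;\R^m)$, $\bxi^k\in\beta(x,\by^k,\bw^k)$ almost everywhere, $\{\bw^k\}_{k\in\N}$ is bounded in $L^p$, and
\begin{equation}\label{InMeasure}
\by^k\rightarrow\bv,\quad P(\bv)\bv^k_t-\bw^k\rightarrow0,\quad P(\bv)\bF^k+\bh_0-\bxi^k\rightarrow0
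\end{equation}
in measure. Then $\bv_t\in L^p$, the mapping $\bxi:=P(\bv)\bF+\bh_0$ belongs to $\beta(x,\bv,\bv_t)$ almost everywhere, and
\begin{equation}\label{LSC}
\liminf_{k\rightarrow\infty}\int_{\Omega_t}\bxi^k\cdot\bw^kdz\ge\int_{\Omega_t}\bxi\cdot\bv_t\,dz,\quad0<t\le T.
\end{equation}
If $\beta$ is strictly monotone, $\bw^k\rightarrow\bv_t$ in $L^r$ for $1\le r<p$.
\end{cor}
\begin{proof}
It is enough to argue along a subsequence of an arbitrary subsequence. So we may assume that $(P(\bv)\bv^k_t,P(\bv)\bF^k)$ generates a Young measure $\nu_z$. Its barycenter is $(\bv_t,\bxi-\bh_0)$. The same measure is generated by $(\bw^k,\bxi^k-\bh_0)$, which is bounded in $L^p\times L^{p'}$. Thus $\bv_t\in L^p$ and Proposition \ref{DivCurl} applies.

\par The Carath\'eodory function $\min\{1,|\xi-\beta_1(x,y,w+\xi)|\}$ vanishes along $(\by^k,\bw^k,\bxi^k)$. Therefore, at almost every $z$, we have $b+\bh_0(z)\in\beta(x,\bv(z),a)$ for $\nu_z$ almost every $(a,b)$. If $\xi'\in\beta(x,\bv(z),w')$, it follows that
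$$
0\le\langle(a-w')\cdot(b+\bh_0-\xi')\rangle=(\bv_t-w')\cdot(\bxi-\xi').
$$
By maximality, $\bxi\in\beta(x,\bv,\bv_t)$. Inequality \eqref{LSC} holds because $\bxi^k\cdot\bw^k\ge-C_0$ and $\langle a\cdot(b+\bh_0)\rangle=\bv_t\cdot\bxi$. Finally,
$$
\iint(a-a')\cdot(b-b')\,d\nu_z(a,b)\,d\nu_z(a',b')=0.
$$
If $\beta$ is strictly monotone, this forces the first marginal of $\nu_z$ to be a Dirac mass. Then $\bw^k\rightarrow\bv_t$ in measure, and so in $L^r$ for $r<p$.
\end{proof}

\subsection{A blow-up estimate}
We will verify \eqref{Normal} by rescaling around points where a maximal function is bounded. Given $z_0=(x_0,t_0)$ and $\ell>0$, we write $\tilde u(x,t):=u(x_0+\ell x,t_0+\ell^2t)$ for any function $u$.

\begin{lem}\label{BlowLem}
Let $0<\ell\le1$. Assume that on $Q_{4\ell}(z_0)$
$$
|\bv|\le R,\quad\Delta\bv=\bF+\bl,\quad X(\bv)\cdot\bl=0,\quad e\ge\tfrac12|D\bv|^2.
$$
Suppose that the averages of $\bv$ over $Q_\rho(z_0)$ tend to $\bv(z_0)$ as $\rho\rightarrow0$, and that
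\begin{equation}\label{GoodPoint}
\frac1{|Q_\rho|}\int_{Q_\rho(z_0)}\left(e+|\bv_t|+|\bF|^q+|\bl|\right)dz\le L,\quad0<\rho\le4\ell.
\end{equation}
Then for each $\psi\in C^\infty_c(Q_1)$ with $\|\psi\|_{C^2}\le1$ and each measurable $I\subset(-1,1)$,
\begin{equation}\label{BlowEst}
\left|X(\bv(z_0))\cdot(\psi_\ell*\bl)(z_0)\right|\le C\ell^{\gamma_0}+C|(-1,1)\setminus I|^{1/q'}+C\int_I\int_{B_1}(\tilde e-1/\ell)_+dxdt.
\end{equation}
Here $\gamma_0=\min\{2/(n+2),1/q'\}$ and $C=C(n,q,X,R,L)$. If $N$ is homogeneous, the last two terms in \eqref{BlowEst} can be omitted.
\end{lem}
\begin{proof}
1. Let $y_0=\bv(z_0)$ and $\bu:=(\tilde\bv-y_0)/\ell$. By Poincar\'e's inequality and \eqref{GoodPoint}, the mean oscillation of $\bv$ on $Q_\rho(z_0)$ is at most $C\rho$. Summing over dyadic radii shows that the average of $|\bv-y_0|$ on $Q_{4\ell}(z_0)$ is at most $C\ell$. Since $\Delta\bu=\ell(\tilde\bF+\tilde\bl)$, we obtain
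$$
\int_{Q_4}\left(|\bu|+|D\bu|^2+|\tilde\bF|^q\right)dz\le C,\qquad\int_{Q_4}\left(|\bu_t|+|\Delta\bu|\right)dz\le C\ell.
$$
Let $\bar\bu(x)$ be the average of $\bu(x,t)$ over $|t|<16$. Then $\|\bu(\cdot,t)-\bar\bu\|_{L^1(B_4)}\le C\ell$ for each $t$, and $\|\Delta\bar\bu\|_{L^1(B_4)}\le C\ell$. Subtracting the Newtonian potential of $1_{B_4}\Delta\bar\bu$ from $\bar\bu$ produces a harmonic mapping $\bu_0$ on $B_4$ with $\|\bar\bu-\bu_0\|_{L^1(B_4)}\le C\ell$. In particular, $\|\bu_0\|_{C^1(B_2)}\le C$.

\par We now set $\bw:=\bu-\bu_0$ and apply on time slices the standard inequalities
\begin{equation}\label{L1Est}
\|D\bw\|_{L^1(B_\rho)}\le C\rho^{-1}\|\bw\|_{L^1(B_{2\rho})}+C\rho\|\Delta\bw\|_{L^1(B_{2\rho})}
\end{equation}
and $\|\bw\|_{L^2(B_1)}\le C\|\bw\|^{2/(n+2)}_{L^1(B_1)}\|D\bw\|^{n/(n+2)}_{L^2(B_1)}+C\|\bw\|_{L^1(B_1)}$. The result is
\begin{equation}\label{wSmall}
\sup_{|t|<1}\|\bw(\cdot,t)\|_{L^1(B_4)}+\|D\bw\|_{L^1(Q_1)}\le C\ell,\qquad\|\bw\|_{L^2(Q_1)}\le C\ell^{2/(n+2)}.
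\end{equation}

\par 2. After reflecting $\psi$, the quantity to be estimated is $\int^1_{-1}\jmath(t)dt$, where
$$
\jmath(t):=\int_{B_1}\psi\,X(y_0)\cdot\tilde\bl\,dx.
$$
Define $Y(w):=(X(y_0+\ell w)-X(y_0))/\ell$. Then $Y(0)=0$, $|DY|+|D^2Y|\le C$, and $|\ell Y(\bu)|\le C\min\{1,\ell|\bu|\}$. As $X(\bv)\cdot\bl=0$,
$$
X(y_0)\cdot\tilde\bl=-\ell Y(\bu)\cdot\tilde\bl=\ell Y(\bu)\cdot\tilde\bF-Y(\bu)\cdot\Delta\bu+Y(\bu_0)\cdot\Delta\bu_0.
$$
For almost every $t$, the mapping $\bu(\cdot,t)$ is bounded, belongs to $H^1$ and has an integrable Laplacian. So we may integrate by parts to get
\begin{align*}
\jmath(t)&=\int_{B_1}\psi\,\ell Y(\bu)\cdot\tilde\bF\,dx+\sum^n_{j=1}\int_{B_1}\psi_{x_j}\left\{Y(\bu)\cdot\bu_{x_j}-Y(\bu_0)\cdot(\bu_0)_{x_j}\right\}dx\\
&\quad+\sum^n_{j=1}\int_{B_1}\psi\left\{DY(\bu)\bu_{x_j}\cdot\bu_{x_j}-DY(\bu_0)(\bu_0)_{x_j}\cdot(\bu_0)_{x_j}\right\}dx.
\end{align*}
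By H\"older's inequality, the first integral has norm at most $C\ell^{1/q'}$ in $L^1(-1,1)$. The first expression in braces is bounded by $C(|\bw||D\bu|+|D\bw|)$. The second vanishes when $N$ is homogeneous, by \eqref{Skew}. In that case \eqref{wSmall} finishes the proof.

\par 3. In general, the second expression in braces is bounded by $C(|\bw|+|D\bw|+|D\bw|^2)$. Considering separately the points where $\tilde e\le2/\ell$ and where $\tilde e>2/\ell$, we have
$$
|D\bw|^2\le C\ell^{-1/2}|D\bw|+C(\tilde e-1/\ell)_+.
$$
Since $\gamma_0\le1/2$, \eqref{wSmall} gives $\int_I|\jmath|dt\le C\ell^{\gamma_0}+C\int_I\int_{B_1}(\tilde e-1/\ell)_+dxdt$. For $t\notin I$ we use instead
$$
|\jmath(t)|=\left|X(y_0)\cdot\int_{B_1}\left(\ell^{-1}\bw\Delta\psi-\psi\tilde\bF\right)dx\right|\le C+C\int_{B_1}|\tilde\bF|dx.
$$
Integrating over $(-1,1)\setminus I$ and applying H\"older's inequality yields \eqref{BlowEst}.
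\end{proof}

\begin{rem}\label{MaxRem}
Suppose that $e^k+|\bv^k_t|+|\bF^k|^q+|\bl^k|$ is bounded in $L^1_{\text{loc}}(\Omega_T)$ and $K\subset\Omega_T$ is compact. Choose $\ell_0\le1$ so that the cylinders $Q_{4\ell_0}(z)$, $z\in K$, lie in a compact subset of $\Omega_T$. Let $G^k$ consist of the parabolic Lebesgue points of $\bv^k$ in $K$ at which \eqref{GoodPoint} holds with $\ell=\ell_0$. By the weak type estimate for the parabolic maximal function, $|K\setminus G^k|\le C/L$ with $C$ independent of $k$ and $L$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{CompactThm}]
Let $\bxi^k$ be as in Definition \ref{WeakDefn} and define $\bF^k$ and $\bl^k$ by \eqref{Split}. By \eqref{Coercive}, $\bxi^k$ and $\bF^k$ are bounded in $L^{p'}(\Omega_T)$. The Arzel\`a--Ascoli theorem and a diagonal argument provide a subsequence such that, for each $T$, $\bv^k\rightarrow\bv$ in $C([0,T];L^2)$ and $D\bv^k$, $\bv^k_t$, $\bF^k$ converge weakly to $D\bv$, $\bv_t$, $\bF$. Also $\bv^k(\cdot,t)\rightharpoonup\bv(\cdot,t)$ in $H^1$ for each $t$, so $\bv(\cdot,t)-\bv(\cdot,0)\in V$. By \eqref{hCond}, $P(\bv^k)\bh(t,\bv^k)\rightarrow\bh_0:=P(\bv)\bh(t,\bv)$ in $L^{p'}(\Omega_T)$.

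\par Lemma \ref{BlowLem} and Remark \ref{MaxRem}, with $e^k=\frac12|D\bv^k|^2$, show that $\{\bl^k\}_{k\in\N}$ is uniformly normal. We may then apply Corollary \ref{LawCor} with $\by^k=\bv^k$ and $\bw^k=\bv^k_t$. It gives $\bxi:=P(\bv)\bF+\bh_0\in\beta(x,\bv,\bv_t)$, as well as the asserted convergence of $\bv^k_t$. In view of \eqref{Skew}, choosing $\bw=\varphi X(\bv^k)$ in \eqref{WeakCond} leads to
\begin{equation}\label{ConsLaw}
\int_\Omega\Big\{\varphi X(\bv^k)\cdot\bF^k+\sum^n_{j=1}\varphi_{x_j}X(\bv^k)\cdot\bv^k_{x_j}\Big\}dx=0.
\end{equation}
As $X(\bv^k)\rightarrow X(\bv)$ in $L^r(\Omega_T)$ for all $r<\infty$, we can integrate over any time interval and pass to the limit. By \eqref{Skew} and Lemma \ref{TestLem}, $\bv$ is a weak solution.
\end{proof}

\section{Penalization scheme}\label{PenSect}
Following Chen and Struwe \cite{CS}, we replace the constraint with a penalty. Let $g$ be a smooth function with $0\le g'\le1$, $g(s)=s$ for $s\le\delta_0$, and $g$ constant for $s\ge2\delta_0$. Set
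$$
\varrho(y):=g(d(y)),\qquad W(y):=\frac12\varrho(y)^2.
$$
Then $W$ is smooth, $DW$ has compact support, $|DW|\le\varrho$, and
\begin{equation}\label{XDW}
X(y)\cdot DW(y)=0,\quad y\in\R^m.
\end{equation}
For $X=\Pi e_i$, this is because $DW(y)$ is parallel to $y-\pi(y)$. For $X=S_iy$, it is because the rotations $\exp(sS_i)$ preserve $N$ and hence $d$. With a mapping $\bu$ and $\eps>0$ we associate
\begin{equation}\label{elf}
e:=\frac12|D\bu|^2+\frac{W(\bu)}{\eps^2},\qquad\bl:=\frac{DW(\bu)}{\eps^2},\qquad\bF:=\Delta\bu-\bl.
\end{equation}

\begin{lem}\label{KatoLem}
There is a constant $C_1$, independent of $\eps>0$, such that each $\bu\in H^2_{\text{loc}}$ satisfies
\begin{equation}\label{Kato}
-\Delta(\varrho(\bu))+\eps^{-2}\varrho(\bu)\le C_1(e+|\bF|)
\end{equation}
in the sense of distributions. In particular, $\int_K|\bl|dx\le C_K\int_\Omega(1+e+|\bF|)dx$ for compact $K\subset\Omega$.
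\end{lem}
\begin{proof}
Where $0<d\le2\delta_0$, we have $dD^2d=\mathrm{Id}-D\pi-Dd\otimes Dd$ and $D\pi=P(\pi)+O(d)$. As $Dd$ is a unit normal vector, $D^2d\ge-C$ there. Thus $D^2\varrho\ge-C$ off $N$. For $a>0$, the smooth function $\varrho_a:=(\varrho^2+a^2)^{1/2}$ satisfies $|D\varrho_a|\le1$ and $D^2\varrho_a\ge(\varrho/\varrho_a)D^2\varrho\ge-C$ off $N$. By continuity, $D^2\varrho_a\ge-C$ everywhere. Therefore,
$$
\Delta(\varrho_a(\bu))\ge-C|D\bu|^2-|\bF|+\frac{|DW(\bu)|^2}{\eps^2\varrho_a(\bu)}.
$$
As $a\rightarrow0$, $|DW|^2/\varrho_a$ increases to $\varrho\,g'(d)^2$. This is at least $\varrho-2W/\delta_0$, since $\varrho\ge\delta_0$ wherever $g'(d)\neq1$. We conclude \eqref{Kato}. The last assertion follows by testing \eqref{Kato} with a cutoff function, as $\varrho$ is bounded.
\end{proof}

We also need to extend the friction law to $\R^m$. For $\eps\in(0,1]$ and $y,w\in\R^m$, define
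$$
b_\eps(x,y,w):=\chi(y)\big\{\beta_\eps(x,\pi(y),Pw)+w-Pw\big\}+(1-\chi(y)+\eps)w,\qquad P=P(\pi(y)).
$$
This is a Carath\'eodory function, $b_\eps-\eps w$ is monotone in $w$, and $|b_\eps|\le C_\eps(1+|w|)$. Writing $\xi=\beta_\eps(x,\pi(y),Pw)$ and $\hat w=Pw-\eps\xi$, we have $\xi\in\beta(x,\pi(y),\hat w)$ and
\begin{equation}\label{Dissip}
b_\eps\cdot w=\chi\left(\xi\cdot\hat w+\eps|\xi|^2+|w-Pw|^2\right)+(1-\chi+\eps)|w|^2.
\end{equation}
Since $w=\hat w+\eps\xi+(w-Pw)$ where $\chi>0$, it follows from \eqref{Coercive} that
\begin{equation}\label{Dissip2}
\chi|\hat w|^p+|w|^{\bar p}+|b_\eps|^q\le C\left(b_\eps\cdot w+C_0+1\right)
\end{equation}
with $C$ independent of $\eps$. Fix $R$ so that $\{d\le2\delta_0\}\subset B_R$.

\par The penalized energy is a smooth perturbation of a convex one. So for fixed $\eps$ the chain rule is available, and we can identify the friction force with the energy identity as in \cite{CV} and section 2 of \cite{Hynd}.

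\begin{lem}\label{ApproxLem}
Let $\eps\in(0,1]$ and $T>0$. There is $\bu\in H^1(0,T;L^2(\Omega;\R^m))$ with $\bu-\bg\in L^\infty([0,T];V)$ and $\bu(\cdot,0)=\bg$ such that for almost every $t$
\begin{equation}\label{ApproxPDE}
\int_\Omega\left\{b_\eps(x,\bu,\bu_t)\cdot\bw+D\bu\cdot D\bw\right\}dx=\int_\Omega\left(\Pi(\bu)\bh(t,\bu)-\frac{DW(\bu)}{\eps^2}\right)\cdot\bw\,dx,\quad\bw\in V.
\end{equation}
Moreover, $|\bu|\le R$, and for each $t\in[0,T]$
\begin{equation}\label{ApproxEnergy}
\int_{\Omega_t}b_\eps(x,\bu,\bu_t)\cdot\bu_t\,dz+\int_\Omega e(x,t)dx=\frac12\int_\Omega|D\bg|^2dx+\int_{\Omega_t}\Pi(\bu)\bh(s,\bu)\cdot\bu_t\,dz.
\end{equation}
\end{lem}
\begin{proof}
1. Let $\bB(t,\bu):=\Pi(\bu)\bh(t,\bu)-\eps^{-2}DW(\bu)$. It is bounded in $L^2$ and continuous in $\bu\in L^2$. Choose increasing finite dimensional subspaces $V_j$ whose union is dense in $V$, and seek $\bu^j(t)\in\bg+V_j$ with $\bu^j(0)=\bg$ that satisfies \eqref{ApproxPDE} for $\bw\in V_j$. As $b_\eps$ is strongly monotone, this system can be solved for $\bu^j_t$. The result is an ODE whose right hand side is a Carath\'eodory function of linear growth, so it has a solution on $[0,T]$. Choosing $\bw=\bu^j_t$ gives
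\begin{equation}\label{GalEnergy}
\int_{\Omega_t}b_\eps(x,\bu^j,\bu^j_t)\cdot\bu^j_t\,dz=\frac12\int_\Omega\left(|D\bg|^2-|D\bu^j(x,t)|^2\right)dx+\int_{\Omega_t}\bB(s,\bu^j)\cdot\bu^j_t\,dz.
\end{equation}
Thus $\{\bu^j\}$ is bounded in $H^1(0,T;L^2)\cap L^\infty([0,T];H^1)$. Along a subsequence, $\bu^j\rightarrow\bu$ in $C([0,T];L^2)$, while $\bu^j_t\rightharpoonup\bu_t$ and $b_\eps(x,\bu^j,\bu^j_t)\rightharpoonup\bb$ in $L^2(\Omega_T)$. Equation \eqref{ApproxPDE} holds with $\bb$ in place of $b_\eps(x,\bu,\bu_t)$.

\par 2. We recall Lemme 3.3 of \cite{Brezis}. If $\mathcal{J}$ is proper, convex and lower semicontinuous on a Hilbert space, $\bu$ is an $H^1$ curve, and $\bc(t)\in\partial\mathcal{J}(\bu(t))$ is square integrable, then $\mathcal{J}(\bu(t))$ is absolutely continuous with derivative $(\bc,\bu_t)$. We apply this in $L^2$ to the Dirichlet energy on $\bg+V$, with $\bc=\bB(t,\bu)-\bb$. Comparing the resulting identity with \eqref{GalEnergy} gives
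$$
\limsup_{j\rightarrow\infty}\int_{\Omega_T}b_\eps(x,\bu^j,\bu^j_t)\cdot\bu^j_t\,dz\le\int_{\Omega_T}\bb\cdot\bu_t\,dz.
$$
For each $\bw\in L^2(\Omega_T)$, $b_\eps(x,\bu^j,\bw)\rightarrow b_\eps(x,\bu,\bw)$ in $L^2$. Monotonicity then implies $\int_{\Omega_T}(\bb-b_\eps(x,\bu,\bw))\cdot(\bu_t-\bw)dz\ge0$. Letting $\bw$ tend to $\bu_t$ along lines shows that $\bb=b_\eps(x,\bu,\bu_t)$. This proves \eqref{ApproxPDE}, and the chain rule gives \eqref{ApproxEnergy}.

\par 3. The gradient of the convex function $\Gamma(y):=\frac12(|y|-R)_+^2$ is Lipschitz and vanishes on $N$, so $\bw=D\Gamma(\bu)$ is admissible in \eqref{ApproxPDE}. Where $|\bu|>R$, we have $\bB=0$ and $b_\eps=(1+\eps)\bu_t$. Hence $\frac d{dt}\int_\Omega\Gamma(\bu)dx\le0$, and so $|\bu|\le R$.
\end{proof}

Let $\bv^k$ be the solution given by Lemma \ref{ApproxLem} with $\eps=\eps_k:=1/k$ on the time interval $[0,k]$. Define $e^k$, $\bl^k$ and $\bF^k$ by \eqref{elf}, so that
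$$
\bF^k=b_{\eps_k}(x,\bv^k,\bv^k_t)-\Pi(\bv^k)\bh(t,\bv^k).
$$
Note that $\bv^k(\cdot,t)\in H^2_{\text{loc}}$ for almost every $t$, and that $X(\bv^k)\cdot\bl^k=0$ by \eqref{XDW}. Combining \eqref{hCond}, \eqref{Dissip2} and \eqref{ApproxEnergy} with Young's inequality, we find for each $T>0$
\begin{equation}\label{UnifBound}
\sup_{k\ge T}\left\{\int_{\Omega_T}\left(|\bv^k_t|^{\bar p}+|\bF^k|^q+|b_{\eps_k}\cdot\bv^k_t|\right)dz+\sup_{0\le t\le T}\int_\Omega e^k(x,t)dx\right\}<\infty.
\end{equation}
By Lemma \ref{KatoLem}, $\bl^k$ is bounded in $L^1_{\text{loc}}(\Omega_T)$.

\par We pass to a subsequence such that, for each $T$, $\bv^k\rightarrow\bv$ in $C([0,T];L^2)$, $\bv^k_t\rightharpoonup\bv_t$ in $L^{\bar p}(\Omega_T)$ and $\bF^k\rightharpoonup\bF$ in $L^q(\Omega_T)$. Then $\bv^k(\cdot,t)\rightharpoonup\bv(\cdot,t)$ in $H^1$ for every $t$. The limit takes values in $N$, $\bv(\cdot,0)=\bg$, and $\bv(\cdot,t)-\bg\in V$.

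\begin{prop}\label{LimitProp}
Assume that for each $T>0$ the following hold.
\begin{enumerate}
\item[(a)] The sequence $\{\bl^k\}_{k\ge T}$ is uniformly normal along $\{\bv^k\}_{k\ge T}$ in $\Omega_T$.
\item[(b)] For each $i$, each test function $\varphi$ and almost every $t\in(0,T)$,
$$
\int_\Omega\left\{\varphi X_i(\bv)\cdot\bF+D(\varphi X_i(\bv))\cdot D\bv\right\}dx=0.
$$
\end{enumerate}
Then $\bv$ is a weak solution of \eqref{mainIVP} that satisfies \eqref{EnergyIneq}.
\end{prop}
\begin{proof}
On the set where $d(\bv^k)\le\delta_0$, define
$$
\by^k:=\pi(\bv^k),\quad\bxi^k:=\beta_{\eps_k}(x,\by^k,P(\by^k)\bv^k_t),\quad\bw^k:=P(\by^k)\bv^k_t-\eps_k\bxi^k.
$$
On the rest of $\Omega_T$, which has measure $O(\eps_k^2)$, let $\by^k:=\bv$ and $\bxi^k=-\bw^k:=\beta_1(x,\bv,0)$. Then $\bxi^k\in\beta(x,\by^k,\bw^k)$, and $\bw^k$ is bounded in $L^p$ by \eqref{Dissip2} and \eqref{UnifBound}. On the first set,
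$$
P(\by^k)\bF^k+\Pi(\bv^k)\bh(t,\bv^k)=\bxi^k+\eps_kP(\by^k)\bv^k_t.
$$
Furthermore, $\Pi(\bv^k)\bh(t,\bv^k)\rightarrow\bh_0:=P(\bv)\bh(t,\bv)$ in $L^{\bar p'}(\Omega_T)$ and $\by^k\rightarrow\bv$ in measure. As $\bv^k_t$, $\bF^k$ and $\bxi^k$ are bounded in $L^1$, \eqref{InMeasure} follows.

\par By Corollary \ref{LawCor}, $\bv_t\in L^p(\Omega_T)$ and $\bxi:=P(\bv)\bF+\bh_0\in\beta(x,\bv,\bv_t)$. Hypothesis $(b)$ and Lemma \ref{TestLem} now show that $\bv$ is a weak solution. By \eqref{Dissip}, $b_{\eps_k}\cdot\bv^k_t\ge\bxi^k\cdot\bw^k$ on the first set and $b_{\eps_k}\cdot\bv^k_t\ge\bxi^k\cdot\bw^k-C_0$ on the second. So \eqref{EnergyIneq} follows from \eqref{LSC} upon sending $k\rightarrow\infty$ in \eqref{ApproxEnergy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExistThm} (i)]
Hypothesis $(a)$ follows from Lemma \ref{BlowLem} and Remark \ref{MaxRem}. By \eqref{Skew} and \eqref{XDW}, the choice $\bw=\varphi X(\bv^k)$ in \eqref{ApproxPDE} gives \eqref{ConsLaw}. Passing to the limit as before, we obtain $(b)$.
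\end{proof}

\section{General targets}\label{GenSect}
Without \eqref{Skew}, both hypotheses of Proposition \ref{LimitProp} involve terms that are quadratic in the gradient, and we need to control how the energy concentrates. We assume for the remainder of this section that $q=2$ or $n=2$, which is the range of exponents in Theorem \ref{ExistThm} $(ii)$.

\par As in the work of Moser, Melcher and Wang on the Landau--Lifshitz equation in dimensions at most four \cite{Melcher,Moser,CWang}, we use the elliptic monotonicity formula on time slices. In high dimensions its error term is not controlled by $\|\bF\|_{L^2}$ at every point. We will remove the balls where this control fails and show that they carry little energy.

\subsection{Integral estimates}
In this subsection, $\bu:B_4\rightarrow\R^m$ is independent of time, $\eps>0$ is arbitrary, and $e,\bl,\bF$ are given by \eqref{elf}. No constant depends on $\eps$. We denote the Hardy--Littlewood maximal operator by $\cM$ and set
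$$
E:=\int_{B_4}e\,dx,\qquad F:=\|\bF\|_{L^q(B_4)},\qquad\mu:=(e+|\bF|)1_{B_4},\qquad\Theta(x,\rho):=\rho^{2-n}\int_{B_\rho(x)}\mu\,dy.
$$

\begin{lem}\label{PointLem}
If $\bu\in C^\infty(\overline B_4;\R^m)$, then
$$
e(x)\le C\Big(\sup_{\rho>0}\Theta(x,\rho)\Big)\cM\mu(x)+CE,\quad x\in B_2.
$$
\end{lem}
\begin{proof}
Let $I_1$ be convolution with $|x|^{1-n}$, and let $G_\eps(x)=\eps^{2-n}G_1(x/\eps)$ be the fundamental solution of $-\Delta+\eps^{-2}$. As $G_1\le C|x|^{1-n}$, we have $G_\eps\le C\eps|x|^{1-n}$. As $\eps^{-2}G_\eps$ is radially decreasing with integral $1$, we also have $\eps^{-2}G_\eps*|x|^{1-n}\le\cM(|x|^{1-n})\le C|x|^{1-n}$.

\par By \eqref{Kato}, the function $w:=(\varrho(\bu)-C_1G_\eps*\mu)_+$ satisfies $\Delta w\ge\eps^{-2}w$ in $B_4$. Also $w\le\eps\sqrt{2e}$. Using the mean value inequality, and testing $\Delta w\ge\eps^{-2}w$ with a cutoff function, we get
$$
\sup_{B_3}w\le C\int_{B_{7/2}}w\,dx\le C\min\{1,\eps^2\}\int_{B_4}w\,dx\le C\min\{\eps,\eps^3\}E^{1/2}.
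$$
Consequently, on $B_3$
$$
\eps^{-1}\varrho(\bu)\le CI_1\mu+CE^{1/2},\qquad|\bl|\le C\eps^{-2}G_\eps*\mu+CE^{1/2}.
$$
The second inequality implies $I_1(1_{B_3}|\Delta\bu|)\le CI_1\mu+CE^{1/2}$. Writing $\bu$ on $B_3$ as a Newtonian potential plus a harmonic mapping gives $|D\bu|\le CI_1(1_{B_3}|\Delta\bu|)+C\|D\bu\|_{L^1(B_3)}$ on $B_2$. Thus $\sqrt e\le CI_1\mu+CE^{1/2}$ on $B_2$. We finish with Hedberg's argument \cite{Hedberg}: with $\Theta^*=\sup_\rho\Theta(x,\rho)$,
$$
I_1\mu(x)=(n-1)\int^\infty_0\frac{\Theta(x,\rho)}{\rho^2}d\rho\le C\int^\infty_0\min\left\{\cM\mu(x),\frac{\Theta^*}{\rho^2}\right\}d\rho\le C\sqrt{\Theta^*\cM\mu(x)}.
$$
\end{proof}

\begin{prop}\label{TailProp}
Let $s:=\min\{q,3/2\}$. There are $\eta\in(0,1)$ and $C$ with the following property. If $\bu\in H^2(B_4;\R^m)$ and $E+F<\eta$, then
\begin{equation}\label{Tail}
\int_{B_1}(e-\Lambda)_+dx\le C\Lambda^{1-s}(E+F)^s+CF^2,\quad\Lambda>0.
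\end{equation}
\end{prop}
\begin{proof}
1. Both $e\in L^1$ and $\bF\in L^2$ depend continuously on $\bu\in H^2$, so we may assume $\bu\in C^\infty(\overline B_4;\R^m)$. First suppose $n\ge3$, so that $q=2$ and $s=3/2$. For $x\in B_2$, let $r(x)$ be the largest $\rho\in(0,1]$ with
$$
\int_{B_\rho(x)}|\bF|^2dy\ge\eta^2\rho^{n-3},
$$
and let $r(x)=0$ if there is no such $\rho$. We claim that
\begin{equation}\label{Morrey}
\Theta(x,\rho)\le C\eta,\quad\rho>r(x),
\end{equation}
with $C$ independent of $\eta$. This is clear for $\rho\ge1$.

\par For the other radii we use the identity $\sum_j(e\delta_{ij}-\bu_{x_i}\cdot\bu_{x_j})_{x_j}=-\bF\cdot\bu_{x_i}$. Multiply it by $y_i-x_i$, sum over $i$ and integrate over $y\in B_\rho(x)$. Since $ne-|D\bu|^2\ge(n-2)e$, the function $\vartheta(\rho):=\rho^{2-n}\int_{B_\rho(x)}e\,dy$ satisfies
$$
\vartheta'(\rho)\ge-\rho^{2-n}\int_{B_\rho(x)}|\bF||D\bu|dy\ge-\eta\rho^{-1/2}\sqrt{2\vartheta(\rho)},\quad r(x)<\rho\le1.
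$$
As $\vartheta(1)\le\eta$, integrating the derivative of $\sqrt{\vartheta+\eta}$ gives $\vartheta(\rho)\le C\eta$ in this range. The Cauchy--Schwarz inequality also gives $\rho^{2-n}\int_{B_\rho(x)}|\bF|dy\le C\eta\rho^{1/2}$. This proves \eqref{Morrey}.

\par 2. By Vitali's covering lemma, there are disjoint balls $B_{r_i}(x_i)$ with $x_i\in B_2$ and $r_i=r(x_i)>0$ such that the balls $B_{5r_i}(x_i)$ cover $\{x\in B_2:r(x)>0\}$. By the definition of $r_i$ and \eqref{Morrey},
\begin{equation}\label{BadBalls}
\sum_ir_i^{n-3}\le\eta^{-2}F^2,\qquad\int_{B_{6r_i}(x_i)}\mu\,dy\le Cr_i^{n-2}.
\end{equation}
Let $\omega:=\sum_ir_i^{-2}1_{B_{r_i}(x_i)}$. Then $\|\omega\|_{L^s}\le C(F/\eta)^{4/3}\le CF/\eta$.

\par When $n=2$, the bound $\Theta(x,\rho)\le C\eta$ holds for all $x$ and $\rho$. In this case we take the family of balls to be empty and $\omega=0$. The rest of the proof applies to all $n\ge2$.

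\par 3. For $a\in[0,1]$, set
$$
D_a:=B_{2-a}\setminus\bigcup_iB_{(5+a)r_i}(x_i).
$$
Let $0\le a<b\le1$ and $x\in D_b$. A ball $B_\rho(x)$ that is not contained in $B_{2-a}$ has $\rho\ge b-a$. If $B_\rho(x)$ meets $B_{(5+a)r_i}(x_i)$, then $\rho\ge(b-a)r_i$, and so $B_{r_i}(x_i)\subset B_{8\rho/(b-a)}(x)$. Together with \eqref{BadBalls}, these two observations give
$$
\cM\mu(x)\le\cM(\mu1_{D_a})(x)+\frac C{(b-a)^n}\left(E+F+\cM\omega(x)\right).
$$
Lemma \ref{PointLem} and \eqref{Morrey} imply $e\le C\eta\cM\mu+CE$ on $D_b$. Since $\cM$ is bounded on $L^s$ and $s\le q$,
$$
\|e\|_{L^s(D_b)}\le C_2\eta\|e\|_{L^s(D_a)}+\frac C{(b-a)^n}(E+F),
$$
where $C_2$ is independent of $\eta$. We now fix $\eta$ so that $C_2\eta\le2^{-n-1}$. Iterating along $b=2^{-j}$, $a=2^{-j-1}$ for $j=0,1,\dots$, and recalling that $e$ is bounded, we find $\|e\|_{L^s(D_1)}\le C(E+F)$. Finally,
$$
\int_{B_1}(e-\Lambda)_+dx\le\Lambda^{1-s}\int_{D_1}e^sdx+C\sum_ir_i^{n-2}.
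$$
As $r_i\le1$, \eqref{Tail} follows from \eqref{BadBalls}.
\end{proof}

\subsection{Passage to the limit}
We first use Proposition \ref{TailProp} to pass to the limit on a single time slice. As with stationary harmonic maps \cite{Lin}, the point is that the defect measure lives on a set of finite $(n-2)$-dimensional Hausdorff measure.

\begin{lem}\label{SliceLem}
Let $\eps_k>0$, let $\bu^k\in H^2_{\text{loc}}(\Omega;\R^m)$ converge weakly to $\bu$ in $H^1(\Omega;\R^m)$, and define $e^k,\bF^k$ by \eqref{elf}. If $|\bu^k|\le R$ and $\sup_k\int_\Omega(e^k+|\bF^k|^q)dx<\infty$, then for each $\varphi\in C^\infty_c(\Omega)$
$$
\lim_{k\rightarrow\infty}\int_\Omega\varphi X(\bu^k)\cdot\bF^kdx=-\int_\Omega D(\varphi X(\bu))\cdot D\bu\,dx.
$$
\end{lem}
\begin{proof}
1. It suffices to argue along subsequences. So we may assume that $\bF^k\rightharpoonup\bF$ in $L^q$, and that $e^k$, $|\bF^k|^q$ and $|D\bu^k-D\bu|^2$ converge weakly to finite measures $\mu_1$, $\mu_2$ and $\mu_3$ on $\Omega$. We must show that the distribution
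\begin{equation}\label{Defect}
\mathcal D(\varphi):=\int_\Omega\left\{\varphi X(\bu)\cdot\bF+D(\varphi X(\bu))\cdot D\bu\right\}dx
\end{equation}
vanishes. By \eqref{XDW}, the corresponding expression for $\bu^k$ and $\bF^k$ is $0$. Subtracting it from \eqref{Defect} gives
$$
\mathcal D(\varphi)=-\lim_{k\rightarrow\infty}\sum^n_{j=1}\int_\Omega\varphi\,DX(\bu^k)(\bu^k-\bu)_{x_j}\cdot(\bu^k-\bu)_{x_j}dx.
$$
Thus $\mathcal D$ is a signed measure with $|\mathcal D|\le C\mu_3$.

\par 2. By Lemma \ref{KatoLem}, $\Delta\bu^k$ is bounded in $L^1_{\text{loc}}$. Applying \eqref{L1Est} to $\bu^k-\bu^l$ on a covering by small balls shows that $D\bu^k\rightarrow D\bu$ in $L^1_{\text{loc}}$. For each $\Lambda>0$,
$$
|D\bu^k-D\bu|^2\le4(e^k-\Lambda)_++\min\left\{|D\bu^k-D\bu|^2,\,4\Lambda+2|D\bu|^2\right\},
$$
and the last term tends to $0$ in $L^1$ by dominated convergence. Hence
\begin{equation}\label{DefectTail}
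\mu_3(B_r(x))\le4\liminf_{k\rightarrow\infty}\int_{B_r(x)}(e^k-\Lambda)_+dy.
\end{equation}

\par Suppose $B_{5r}(x)\subset\Omega$ and $r^{2-n}\mu_1(B_{5r}(x))<\eta/2$. For the rescaled mapping $y\mapsto\bu^k(x+ry)$, with parameter $\eps_k/r$, we have $E<\eta/2$ for large $k$ and $F^q=r^{2q-n}\int_{B_{4r}(x)}|\bF^k|^qdy$. The left hand side of \eqref{Tail} is then at most $C\Lambda^{1-s}+CF^q$. This follows from Proposition \ref{TailProp} when $F\le\eta/2$, and from $E\le CF^q$ otherwise. Scaling back and sending $\Lambda\rightarrow\infty$ in \eqref{DefectTail}, we arrive at
\begin{equation}\label{DefectSmall}
\mu_3(B_r(x))\le Cr^{2q-2}\mu_2(B_{5r}(x)).
\end{equation}

\par 3. Let $Z_j$ be the set of $x$ at which the assumptions leading to \eqref{DefectSmall} hold for all $r<1/j$. Summing \eqref{DefectSmall} over a maximal $r$-separated subset of $Z_j$ gives $\mu_3(Z_j)\le Cr^{2q-2}\mu_2(\Omega)$. Letting $r\rightarrow0$ shows that $Z_j$ is $\mu_3$ null. So $\mathcal D$ is concentrated on $\Sigma:=\Omega\setminus\bigcup_jZ_j$. At each point of $\Sigma$ we have $\limsup_{r\rightarrow0}r^{2-n}\mu_1(B_{5r}(x))\ge\eta/2$, and Vitali's lemma gives $\mathcal H^{n-2}(\Sigma)<\infty$.

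\par A compact set $K\subset\Sigma$ therefore has zero $H^1$ capacity; see section 4.7 of \cite{EG} for $n\ge3$, while $K$ is finite for $n=2$. That is, there are $\varphi_j\in C^\infty_c(\Omega)$ with $0\le\varphi_j\le1$, $\varphi_j\rightarrow1_K$ everywhere and $\|D\varphi_j\|_{L^2}\rightarrow0$. From \eqref{Defect}, $\mathcal D(K)=\lim_j\mathcal D(\varphi_j)=0$. By inner regularity, $\mathcal D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExistThm} (ii)]
We verify the hypotheses of Proposition \ref{LimitProp}.

\par 1. Let $K\subset\Omega_T$ be compact and $\delta>0$. Take $G^k$ and $\ell_0$ from Remark \ref{MaxRem}, with $L$ so large that $|K\setminus G^k|\le\delta$. Set $\sigma:=(s-1)/(2s)$, and decrease $\ell_0$ so that $2\ell_0^{2-\sigma}<\eta$. For $z_0\in G^k$ and $\ell\le\ell_0$, we apply Lemma \ref{BlowLem} to $\bv^k$ with
$$
I:=\left\{t\in(-1,1):\int_{B_4}\left(\tilde e^k+|\tilde\bF^k|^q\right)dx\le\ell^{-\sigma}\right\}.
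$$
By \eqref{GoodPoint} and Chebyshev's inequality, $|(-1,1)\setminus I|\le C\ell^\sigma$.

\par For the mapping $\tilde\bv^k(\cdot,t)$ and the parameter $\eps_k/\ell$, the quantities $e$ and $\bF$ in \eqref{elf} are $\ell^2\tilde e^k$ and $\ell^2\tilde\bF^k$. If $t\in I$, then $E+F\le2\ell^{2-\sigma}<\eta$. Proposition \ref{TailProp} with $\Lambda=\ell$ gives, for almost every $t\in I$,
$$
\int_{B_1}(\tilde e^k-1/\ell)_+dx\le C\ell^{-2}\left(\ell^{1-s}\ell^{(2-\sigma)s}+\ell^{4-2\sigma}\right)\le C\ell^{(s-1)/2}.
$$
Inequality \eqref{BlowEst} now yields \eqref{Normal} with $\gamma=\min\{\gamma_0,\sigma/q',(s-1)/2\}$. This proves $(a)$.

\par 2. Fix $\varphi\in C^\infty_c(\Omega)$ and define
$$
A_k(t):=\int_\Omega\varphi X(\bv^k)\cdot\bF^kdx,\qquad A(t):=-\int_\Omega D(\varphi X(\bv))\cdot D\bv\,dx.
$$
For $M>0$, let $J_k:=\{t\in(0,T):\|\bF^k(\cdot,t)\|_{L^q(\Omega)}\le M\}$. Applying Lemma \ref{SliceLem} along the indices $k$ for which $t\in J_k$, we see that $(A_k-A)1_{J_k}\rightarrow0$ almost everywhere. By \eqref{UnifBound}, $|(0,T)\setminus J_k|\le CM^{-q}$. Therefore, $A_k\rightarrow A$ in measure. On the other hand, $A_k$ converges weakly in $L^q(0,T)$ to $\int_\Omega\varphi X(\bv)\cdot\bF\,dx$. The two limits agree, which is $(b)$.
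\end{proof}

\section{Dry friction and large time asymptotics}\label{LongSect}
We now return to \eqref{LLG}. The sphere $S^2$ is homogeneous with $S_iy=e_i\times y$, and the friction law is
$$
\beta(x,y,w)=\alpha w+y\times w+\kappa(x)\Dir(w),\quad w\in T_yS^2.
$$
It is the sum of a monotone linear map and the subdifferential of $\kappa(x)|w|$, so it is maximal monotone. For $\xi\in\beta(x,y,w)$,
\begin{equation}\label{MagDiss}
\xi\cdot w=\alpha|w|^2+\kappa(x)|w|,\qquad|\xi|\le(1+\alpha)|w|+\kappa(x).
\end{equation}
Thus \eqref{Coercive} holds with $p=2$. The graph of $\beta$ is closed in the variables $(\kappa,y,w,\xi)$, so $\beta_\eps$ is continuous in $(\kappa,y,w)$ and \eqref{Cara} holds. The operator $\mathcal S$ is bounded and symmetric on $L^2(\Omega;\R^3)$. It follows that $\bu\mapsto\bh(\cT\bu)$ satisfies \eqref{hCond}, and it agrees with the field in \eqref{MagEnergy} on maps into $S^2$.

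\begin{proof}[Proof of Theorem \ref{LLGThm}]
1. Let $\bv$ be a weak solution given by Theorem \ref{ExistThm} $(i)$. Since $\bv\in H^1(0,T;L^2)$ and $|\bv|=1$, the function $\cE(\bv)-\frac12\int_\Omega|D\bv|^2dx$ is absolutely continuous in time, with derivative $-\int_\Omega\bh(\bv)\cdot\bv_t\,dx$. Combining this with \eqref{EnergyIneq} and \eqref{MagDiss} gives \eqref{MagIneq}. In particular,
\begin{equation}\label{FiniteLength}
\int^\infty_0\!\int_\Omega\left(\alpha|\bv_t|^2+\kappa|\bv_t|\right)dxdt+\sup_{t\ge0}\int_\Omega|D\bv(x,t)|^2dx<\infty.
\end{equation}
If $\kappa>0$ almost everywhere, the curve $t\mapsto\bv(x,t)$ has finite length for almost every $x$. So $\bv(\cdot,t)$ converges almost everywhere to some $\bv_\infty$. By \eqref{FiniteLength}, it also converges weakly in $H^1$.

\par 2. Write $\bxi=\alpha\bv_t+\bv\times\bv_t+\br$, where $|\br|\le\kappa$ and $\br\cdot\bv=0$. Consider the translates $\bv^k(x,t):=\bv(x,t+k)$ and $\br^k(x,t):=\br(x,t+k)$ on $\Omega\times(0,1)$. By \eqref{FiniteLength}, $\bv^k_t\rightarrow0$ in $L^2$. Along a subsequence, $\br^k$ has a weak limit in $L^2$, and its time average $\br_\infty$ satisfies $|\br_\infty|\le\kappa$ and $\br_\infty\cdot\bv_\infty=0$. We integrate \eqref{ConsLaw} over $t\in(0,1)$ and send $k\rightarrow\infty$ to get
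$$
\int_\Omega\Big\{\varphi X(\bv_\infty)\cdot(\br_\infty-\bh(\bv_\infty))+\sum^3_{j=1}\varphi_{x_j}X(\bv_\infty)\cdot(\bv_\infty)_{x_j}\Big\}dx=0
$$
for each test function $\varphi$. By \eqref{Skew} and the proof of Lemma \ref{TestLem}, $P(\bv_\infty)(\Delta\bv_\infty+\bh(\bv_\infty))=\br_\infty$ in the sense of \eqref{WeakCond}.
\end{proof}

\begin{rem}\label{VIrem}
Let $\psi(x,w):=\frac\alpha2|w|^2+\kappa(x)|w|$. Since $\alpha\bv_t+\br\in\partial\psi(x,\bv_t)$, \eqref{WeakCond} and \eqref{MagIneq} imply
$$
\int_{\Omega_T}\left\{\psi(x,\bw)-\psi(x,\bv_t)+(\bv\times\bv_t-\bh(\bv))\cdot\bw+D\bv\cdot D\bw\right\}dz\ge\cE(\bv(\cdot,T))-\cE(\bg)
$$
for all bounded tangent fields $\bw\in L^2(0,T;V)$. Variational inequalities of this type, in which the dissipation is replaced by the drop in energy, pass to weak limits by lower semicontinuity; compare \cite{RTZ}. However, they bound the error in the friction law only by the amount by which the energy identity fails. The solutions of Theorem \ref{LLGThm} satisfy the law almost everywhere whether or not energy is lost.
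\end{rem}

\end{document}
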